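\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\IP{\mathbb P}
\def\en{\mathcal N}\def\X{\mathcal X}\def\OO{\mathcal O}\def\VV{\mathcal V}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fp{\mathfrak p}
\def\Nm{\mathrm N}\def\La{\Lambda}\def\la{\lambda}\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Primitive points: the optimal dependence on the field]{Primitive points of bounded height:\\ the optimal dependence on the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

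\begin{abstract}
Let $K/k$ be an extension of number fields with $[K:\Q]=d\geq2$. Widmer counted the points of $\IP^n(K)$ which generate $K$ over $k$ and have adelic Lipschitz height at most $X$, with an error term $X^{d(n+1)-1}$ times an explicit function of $K/k$. We lower the exponent of $X$, and we replace the function by one which, for $n\geq 2$, is best possible up to a bounded factor for every extension $K/k$. Given a zero-free half-plane for $\zeta_K$, we express it through the heights of the generators of $K/k$, up to a power of $\log|\Delta_K|$. We also show that Schanuel's asymptotic formula holds uniformly for $X^d\geq|\Delta_K|^{n/(n+1)+\eps}$. This range is optimal in every even degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a number field $K$ of degree $d\geq 2$ and a dimension $n\geq1$, and put $D=d(n+1)$. By Schanuel's Theorem \cite{Scha}, the number of points of $\IP^n(K)$ whose absolute multiplicative Weil height $H$ is at most $X$ equals
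\[
S_K(n)X^D+O(X^{D-1}).
\]
The implied constant depends on $K$, and one needs to know how as soon as $K$ varies. It is then natural to choose a subfield $k$ and to count only the set $\IP^n(K/k)$ of \emph{primitive} points, those $P$ with $k(P)=K$. The choice $k=K$ gives back all points.

For $k=\Q$ such estimates are due to Schmidt \cite{Schm} when $d=2$ and to Gao \cite{Gao} in general. Widmer \cite{W} treated all $k$, and extended the heights of Masser and Vaaler \cite{MV} to heights attached to adelic Lipschitz systems $\en$. In the notation recalled in Section \ref{sdef}, his main result \cite[Theorem 3.1]{W} states that for all $X>0$
\begin{equation}\label{widmer}
Z_\en(\IP^n(K/k),X)=S_\en X^D+O\Big(M^dY^{D-1}h_KR_K\sum_{g\in G(K/k)}\delta_g(K/k)^{-\mu_g}\Big).
\end{equation}
Here $Y=C(L+1)X$, the constants $C,L,M$ belong to $\en$, and the implied constant depends only on $n$ and $d$. If $\delta(K/k)$ is the least height of a generator of $K/k$, the sum over $g$ is $O(\delta(K/k)^{-D/2+1})$. The estimate was used in \cite{W2} to count points of fixed degree, a problem taken further by Guignard \cite{Gu} by means of zeta functions.

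We determine what the factor depending on $K/k$ in (\ref{widmer}) should be. For each $\kappa$ with $D-1-\eta<\kappa\leq D-1$, where $\eta\geq1/(8n+14)$ is explicit, we define an invariant $E_\kappa(K/k)$ and prove
\begin{equation}\label{new}
Z_\en(\IP^n(K/k),X)=S_\en X^D+O\big(M^dY^{\kappa}E_\kappa(K/k)\big).
\end{equation}
The case $\kappa=D-1$ implies (\ref{widmer}), and shows that the factor $h_KR_K$ there can be deleted if $n\geq[K:k]$. Smaller $\kappa$ improve the exponent of $X$. Conversely, for $n\geq2$ we prove that $E_\kappa(K/k)$ cannot be lowered by more than a bounded factor for \emph{any} extension $K/k$.

Suppose that $\zeta_K$ has no zeros in a fixed half-plane $\Re s>\vartheta$ with $\vartheta<1$, as announced for all $K$ by Cureton and Thorner \cite{CT}. Then we evaluate $E_\kappa(K/k)$, up to logarithms, in terms of generators alone. As a special case, the error in (\ref{new}) is
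\[
O\Big(M^dY^{\kappa}\,\frac{\min\{h_KR_K,\delta(K/k)^d\}}{\delta(K/k)^{\kappa}}\,(\log|\Delta_K|)^c\Big).
\]
So the exponent $D/2-1$ of $\delta(K/k)$ is raised to $D-1$. This evaluation is the only place where we use a zero-free half-plane.

We also give an error term involving only the discriminant. It yields the asymptotic formula for $X^d\geq|\Delta_K|^{n/(n+1)+\eps}$, whereas (\ref{widmer}) with $k=K$ requires $X^d$ to exceed $|\Delta_K|^{d(n+1)/2}$.

Two points are left open. For $n=1$ the estimate (\ref{new}) holds, but we prove only a partial converse (Remark \ref{line}). And we do not claim that $\eta$ is optimal, although for $d=2$ it has the right order of magnitude in $n$ (Remark \ref{etasharp}).

From \cite{W} we take the Lipschitz counting principle and the basic set. We also take the idea, going back to \cite{Schm,Gao}, of singling out the successive minimum at which a lattice starts to generate $K$. Schmidt's partition of the unit torus is replaced by integration over the oriented Arakelov class group (see \cite{Scho}), which is Hecke's classical unfolding. The gain in $X$ comes from curvature, as in Hlawka's work \cite{Hl}, applied here to the norm one hypersurface. Bhargava and Vemulapalli construct small generators by playing an ideal lattice against its trace dual \cite{BV1} and by rescaling with a prime of degree one \cite{BV2}. Averaged forms of these two devices appear in Lemma \ref{WJdisc} and Section \ref{sgen}.

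Section \ref{sdef} contains the definitions and Section \ref{smain} the statements. Sections \ref{sprel} and \ref{stech} deal with lattice points. In Section \ref{sset} the counting function is written as an integral over ideal lattices, whose minima are studied in Section \ref{smin}. The integral is estimated in Section \ref{sappl}, and the last three sections complete the proofs.

\section{Definitions}\label{sdef}
Throughout, $k\subseteq K$ are number fields with $m=[k:\Q]$, $e=[K:k]$ and $d=me\geq2$. We write $\Delta=|\Delta_K|$. The class number, the regulator and the number of roots of unity of $K$ are $h_K,R_K,w_K$, and $K$ has $q+1$ infinite places. For a place $v$, let $d_v$ be the local degree and let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. The letter $\fb$ runs over the non-zero ideals of $\OO_K$, and $\Nm$ is the norm to $\Q$. Put
\[
\eta=\frac{(d-1)^2}{d(2D+d+1)},\qquad\text{so that}\qquad\frac1{8n+14}\leq\eta<\frac15 .
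\]
We fix $\kappa$ with $D-1-\eta<\kappa\leq D-1$ and set $\gamma=D-\kappa$. Then
\[
1\leq\gamma<6/5,\qquad \kappa>D/2\geq d,\qquad \kappa>D-n-1 .
\]
Unless stated otherwise, implied constants depend only on $n,d,\kappa$.

A subset of $\R^j$ is in $\mathrm{Lip}(M,L)$ if it is covered by the images of $M$ maps $[0,1]^{j-1}\to\R^j$ with Lipschitz constant $L$. An \emph{adelic Lipschitz system} $\en$ of dimension $n$ \cite[Definition 2.2]{W} consists of continuous maps $N_v:K_v^{n+1}\to|K_v|_v$ which vanish only at $0$ and satisfy $N_v(\omega z)=|\omega|_vN_v(z)$. At finite places they are ultrametric, and almost all of them are the maximum norm. At infinite places the sets $\{N_v=1\}$ are in $\mathrm{Lip}(M,L)$. Choose $c_v\leq1$ in $|K_v^*|_v$, almost all equal to $1$, with $N_v(z)\geq c_v\max_i|z_i|_v$, and put
\[
C=\max_{v\mid\infty}c_v^{-1}\prod_{v\nmid\infty}c_v^{-d_v/d}.
\]
We call $C,L,M$ the associated constants. The height is $H_\en=\prod_vN_v^{d_v/d}$, and $Z_\en(\IP^n(K/k),X)$ counts the primitive points with $H_\en\leq X$. We write $S_\en$ for the leading constant in (\ref{widmer}), which is computed in \cite{W}. For the Weil height we write $Z_H$, and then $S_\en=S_K(n)\asymp h_KR_K\Delta^{-(n+1)/2}$.

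We call $\en$ \emph{diagonal} if $N_v$ is the maximum norm for finite $v$, and $N_v(z)=\max_i|z_i|_v/a_{v,i}$ with $0<a_{v,i}\leq1$ for infinite $v$. Diagonal systems have $C=1$ and $L,M\ll1$, since their unit spheres are linear contractions of the standard ones.

Let $G(K/k)$ be the set of degrees $[K_0:k]$ of the fields $k\subseteq K_0\subsetneq K$, with $G(K/K)=\{1\}$. As in \cite{W}, put $\mu_g=m(e-g)(n+1)-1$ and
\begin{align*}
\delta_g(K/k)&=\inf\{H(1:\alpha:\beta);\ k(\alpha,\beta)=K,\ [k(\alpha):k]=g\},\\
\delta(K/k)&=\inf\{H(1:\alpha);\ k(\alpha)=K\}.
\end{align*}

We come to the new invariant. Embed $K$ in $V=\prod_{v\mid\infty}K_v$ and use the euclidean norm $|x|^2=\sum_vd_v|x_v|^2$, for which $\det\OO_K=\Delta^{1/2}$. Let $V^1=\{\omega\in V;\,|\Nm\omega|=1\}$. The map $l(\omega)=(d_v\log|\omega_v|)_v$ sends $V^1$ onto the hyperplane $\Sigma$ given by $x_1+\dots+x_{q+1}=0$. We normalize the Haar measure of $V^1$ so that its image is $dx_1\cdots dx_q$ (the unit mass if $q=0$). Let $\X$ be the set of lattices
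\[
\La=\omega\fa\qquad(\omega\in V^*,\ \fa\text{ a fractional ideal},\ |\Nm\omega|\,\Nm\fa=1).
\]
Under multiplication $\X$ is a compact abelian group, made up of $h_K$ cosets of $V^1/\OO_K^*$. It inherits a Haar measure $d\La$ of total mass $h_KR_K/w_K\asymp h_KR_K$.

Ratios of non-zero vectors of $\La$ lie in $K$. A set or tuple of vectors is \emph{primitive} if they are not all zero and their ratios generate $K$ over $k$. This depends only on their span over $\Q$. Define
\begin{align*}
\nu(\La,T)&=\#\{x\in\La;\ |x|\leq T\},\\
\rho(\La)&=\min\{T;\ \{x\in\La;\,|x|\leq T\}\text{ is primitive}\},
\end{align*}
and $\nu(\La)=\nu(\La,\rho(\La))$. Our invariant is the positive real number
\begin{equation}\label{defE}
E=E_\kappa(K/k)=\sup_{T>0}\ T^{-\kappa}\int_{\rho(\La)\leq T}\nu(\La)^{n+1}\,d\La .
\end{equation}

\section{The main results}\label{smain}
\begin{theorem}\label{upper}
Let $\en$ be an adelic Lipschitz system of dimension $n\geq1$ on $K$ with associated constants $C,L,M$, and let $D-1-\eta<\kappa\leq D-1$. Then for all $X>0$
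\[
Z_\en(\IP^n(K/k),X)=S_\en X^D+O\big(M^d(C(L+1))^\kappa E_\kappa(K/k)X^\kappa\big),
\]
where the implied constant depends only on $n,d,\kappa$.
\end{theorem}

\begin{theorem}\label{lower}
Let $n\geq2$. Suppose $B$ is a number such that
\[
|Z_\en(\IP^n(K/k),X)-S_\en X^D|\leq BX^\kappa
\]
for all $X>0$ and all diagonal systems $\en$ on $K$. Then $B\gg E_\kappa(K/k)$.
\end{theorem}

The next bound shows that Theorem \ref{upper} contains (\ref{widmer}), because for $\kappa=D-1$ the exponent of $\delta_g(K/k)$ is $-\mu_g$.

\begin{proposition}\label{compare}
We have
\[
E_\kappa(K/k)\ll h_KR_K\sum_{g\in G(K/k)}\delta_g(K/k)^{mg(n+1)-\kappa}.
\]
If $n\geq e$ then the factor $h_KR_K$ can be omitted.
\end{proposition}

For $k\neq K$ the number of generators of $K/k$ of height at most $T$ is $Z_H(\IP^1(K/k),T)$. Put
\[
\beta_\kappa(K/k)=\sup_{T>0}\ T^{-\kappa}\min\{Z_H(\IP^1(K/k),T),\,h_KR_K\}.
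\]

\begin{theorem}\label{gen}
We always have $\beta_\kappa(K/k)\ll E_\kappa(K/k)$. If $1/2\leq\vartheta<1$ and $\zeta_K(s)\neq0$ for $\Re s>\vartheta$, then
\begin{align*}
E_\kappa(K/k)&\ll\beta_\kappa(K/k)(\log\Delta)^c,\\
E_\kappa(K/k)&\ll\min\{h_KR_K,\delta(K/k)^d\}\,\delta(K/k)^{-\kappa}(\log\Delta)^c,
\end{align*}
where $c$ and these two implied constants depend only on $n,d,\kappa,\vartheta$.
\end{theorem}

According to the preprint \cite[Theorem 1.1]{CT}, the hypothesis holds for every $K$ with $\vartheta=31/32$. The remaining statements do not need it.

\begin{theorem}\label{disc}
With $Y=C(L+1)X$, the error term in Theorem \ref{upper} can be replaced by
\[
O\Big(M^d\Delta^{1/2}(\log\Delta)^{d-1}\big(Y\Delta^{-1/(2d)}\big)^\kappa+M^dY^{D/2}\mathcal L\Big),
\]
where $\mathcal L=(\log\Delta\,\log(2+Y))^d$ if $n=1$ and $\mathcal L=1$ otherwise.
\end{theorem}

\begin{corollary}\label{range}
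Fix $n$, $d$ and $\eps>0$. As $X\to\infty$ we have $Z_H(\IP^n(K/k),X)\sim S_K(n)X^D$, uniformly for all $k\subseteq K$ with $[K:\Q]=d$ and
\[
X^d\geq\Delta^{n/(n+1)+\eps}.
\]
For even $d$ this is false with any smaller exponent in place of $n/(n+1)$.
\end{corollary}

\begin{proof}
For every $\eps'>0$ the Brauer--Siegel Theorem \cite{Br} gives $S_K(n)\gg_{\eps'}\Delta^{-n/2-\eps'}$. So by Theorem \ref{disc} with $\kappa=D-1$ the relative error is
\[
\ll_{\eps'}(\Delta X)^{2\eps'}\Big(\big(\Delta^{1/2}/X^d\big)^{1/d}+\big(\Delta^{n/(n+1)}/X^d\big)^{(n+1)/2}\Big).
\]
For small $\eps'$ this is bounded by a negative power of $X$ in the stated range.

For even $d$, fix a field $F$ of degree $d/2$ and let $k=K$ run through its quadratic extensions. Then $\IP^n(F)$ supplies $\gg_FX^{D/2}$ points. But $S_K(n)\ll_{\eps'}\Delta^{-n/2+\eps'}$, so $S_K(n)X^D=o(X^{D/2})$ if $X^d=\Delta^a$ with $0<a<n/(n+1)$.
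\end{proof}

\begin{remark}\label{etasharp}
For $d=2$ we have $\eta=1/(8n+14)$, and no value above $1/(2n+1)$ is possible. To see this, fix an imaginary quadratic $K$ and let constants depend on it. For $b:\IP^n(\C)\to[1/2,1]$ with Lipschitz constant $1$, take $N_\infty(z)=\|z\|/b([z])$ with the hermitian length $\|z\|$, and maximum norms elsewhere. Then $C,L,M\ll1$, and $S_\en$ is proportional to $\int b^D$. Let $H_2$ be the height for $b=1$, and let $u$ be a small constant times $X^{-D/(2n+1)}$. Choose $\gg u^{-2n}$ disjoint balls of radius $u$ in $\IP^n(\C)$ and $\gg u^{-1}$ disjoint intervals $(a,a+u]$ in $[1/2,1]$. Only $O(X^D)$ points have $H_2\leq X$. So for some $a$, at least half of the balls contain no $P$ with $H_2(P)/X\in(a,a+u]$. Adding tents of height $u$ over these balls to the constant function $b=a$ leaves the count unchanged. But it changes the main term by $\gg uX^D\gg X^{D-1-1/(2n+1)}$.
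\end{remark}

\section{Preliminaries on counting}\label{sprel}
Let $\la_i=\la_i(\La)$ be the successive minima of $\La=\omega\fa\in\X$, and abbreviate $\rho(\La)$ to $\rho$. Clearly $\la_1\leq\rho\leq\la_d$. For $0\neq x\in\La$ the ideal $\omega^{-1}x\fa^{-1}$ is integral of norm $|\Nm x|\leq|x|^d$, and a prime $\fp$ divides it exactly if $x\in\fp\La$. Hence $\la_1\geq1$, and
\begin{equation}\label{height}
H(z_0:\dots:z_j)\leq\max_i|z_i|\qquad(z_i\in\La,\text{ not all zero}).
\end{equation}
Minkowski's Second Theorem and the existence of reduced bases \cite{Ca} give
\begin{equation}\label{mink}
\la_1\cdots\la_d\asymp\Delta^{1/2},\qquad\nu(\La,T)\asymp\prod_{i=1}^d\max\{1,T/\la_i\}.
\end{equation}
We record three consequences:
\begin{gather}
\nu(\La,T)\gg T^d\Delta^{-1/2}\qquad(T>0),\label{nulow}\\
\nu(\La,T')\ll(T'/T)^{d-1}\nu(\La,T)\qquad(0<T\leq T'\leq2\la_d),\label{growth}\\
\text{a shortest vector of $\La$ lies in $\fp\La$ for only $O(\log\Delta)$ primes $\fp$.}\label{fewp}
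\end{gather}
Here and below, shortest vectors are understood to be non-zero.

The dual of $\La$ with respect to $\Tr(xy)$ is $\La^*=\omega^{-1}\fa^{-1}\mathfrak d^{-1}$, where $\mathfrak d$ is the different. It is isometric to the euclidean dual. Thus $\La\mapsto\La^\vee=\Delta^{1/d}\La^*$ is a measure preserving involution of $\X$. By Mahler's transference theorem \cite[Chapter VIII]{Ca},
\begin{equation}\label{dual}
\la_d(\La)\la_1(\La^\vee)\asymp\Delta^{1/d}.
\end{equation}
In particular $\la_d\ll\Delta^{1/d}$.

\begin{lemma}\label{imprim}
If $T\geq\la_d$, the number of non-primitive pairs $(x,y)\in\La^2$ with $|x|,|y|\leq T$ is $\ll T^{2d}\Delta^{-1}(\la_d/T)^{3/2}$.
\end{lemma}
\begin{proof}
In a sublattice of rank at most $d-2$, the number of vectors of length at most $T$ is
\[
\ll\prod_{i\leq d-2}(T/\la_i)\ll T^d\Delta^{-1/2}(\la_d/T)^2.
\]
This settles the pairs with $x=0$. If $x\neq0$ then $y\in xK_0$ for one of the $O(1)$ proper subfields $K_0$ of $K$. For $d\geq3$ these have degree at most $d-2$, and the same bound applies.

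For $d=2$ we must count linearly dependent pairs. In a basis $v_1,v_2$ attaining the minima, write $(x,y)=av_1+bv_2$ with $a,b\in\Z^2$. Then $|a|\ll T/\la_1$ and $|b|\ll T/\la_2$. Either $b=0$, or $a$ and $b$ are integer multiples of some $u\in\Z^2$ with $0<|u|\ll T/\la_2$. So the number of pairs is
\[
\ll\frac{T^2}{\la_1^2}+\sum_u\frac{T^2}{\la_1\la_2|u|^2}\ll\frac{T^2}{\la_1^2}\log\frac{2T}{\la_2}\ll\frac{T^4}{\Delta}\Big(\frac{\la_2}T\Big)^{3/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{prim}
Let $c_1=1+2d^3$. There are $\gg\nu(\La)^2$ primitive pairs $(x,y)\in\La^2$ with $x\neq0$ and $|x|,|y|\leq c_1\rho$. In particular $\delta(K/k)\leq c_1\rho$.
\end{lemma}
\begin{proof}
Choose a primitive set of at most $d$ vectors $\theta_i$ of length at most $\rho$. Given $x_0,y_0\in\La$ of length at most $\rho$, put $x=x_0+\sum a_i\theta_i$ and $y=y_0+\sum b_i\theta_i$. Identify $\La$ with $\fa\subset K$ and consider
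\[
x\prod_{\sigma\neq\tau}\big(\sigma(x)\tau(y)-\tau(x)\sigma(y)\big),
\]
where $\sigma,\tau$ run over the $k$-embeddings of $K$. This is a polynomial in the $a_i,b_i$ of degree at most $2d^2$. No factor vanishes identically, since $\sigma$ and $\tau$ differ on some ratio of the $\theta_i$. So the polynomial is non-zero for some integers $0\leq a_i,b_i\leq2d^2$, and then $(x,y)$ is as required. Each $(x,y)$ arises from $O(1)$ pairs $(x_0,y_0)$. The last claim follows from (\ref{height}).
\end{proof}

\section{The basic counting technique}\label{stech}
We work in $V^{n+1}\cong\R^D$. Duals and Fourier transforms refer to the pairing $\Tr(\xi\cdot z)$, where $\xi\cdot z=\sum\xi_iz_i\in V$. Let $\|\xi_v\|$ be the hermitian length of the component $\xi_v\in K_v^{n+1}$, and put $\langle\xi\rangle=\prod_{v\mid\infty}\|\xi_v\|^{d_v/d}$.

Fix a smooth function $\phi\geq0$ on $V^1$ with integral $1$, supported where $1/2\leq|\omega_v|\leq2$ for all $v$. For a lattice $\Gamma$ and a bounded set $S$ with $\partial S$ in $\mathrm{Lip}(M',L')$, put
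\[
R(\Gamma,S)=\int_{V^1}\#(\omega\Gamma\cap S)\,\phi(\omega)\,d\omega-\frac{\Vol S}{\det\Gamma}.
\]
Theorem 5.4 of \cite{W} says that $S$ is measurable and
\begin{equation}\label{lip}
\Big|\#(\Gamma\cap S)-\frac{\Vol S}{\det\Gamma}\Big|\ll M'\max_{0\leq i<D}\frac{L'^{\,i}}{\la_1(\Gamma)\cdots\la_i(\Gamma)}.
\end{equation}
The same bound follows for $|R(\Gamma,S)|$. The averaging allows us to do better.

\begin{proposition}\label{curv}
Suppose $S$ lies in the unit ball and $\partial S$ is in $\mathrm{Lip}(M',1)$. Let $\la_D(\Gamma)\leq t\leq1$. Assume that every non-zero $\xi\in\Gamma^*$ with $|\xi|\leq t^{-1-\eta}$ satisfies $\langle\xi\rangle\geq t^{-1+\eta}$. Then
\[
|R(\Gamma,S)|\ll M't^{1+\eta}/\det\Gamma .
\]
\end{proposition}
\begin{proof}
We may assume $S\neq\emptyset$. We first construct band-limited majorants and minorants, in the manner of \cite{CGT}. Fix a Schwartz function $\psi\geq0$ of integral $1$ with $\widehat\psi$ supported in $|\xi|\leq1/4$. For $0<u\leq1$ put
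\[
\psi_u(z)=u^{-D}\psi(z/u),\qquad b_u(z)=\big(1+\mathrm{dist}(z,\partial S)/u\big)^{-2D}.
\]
For $j\geq0$ the $2^ju$-neighbourhood of $\partial S$ has volume $\ll M'2^{jD}u$, so $\int b_u\ll M'u$. The rapid decay of $\psi$ gives $|1_S-1_S*\psi_u|\ll b_u$. The inequality $b_u(z+y)\leq b_u(z)(1+|y|/u)^{2D}$ gives $b_u*\psi_u\asymp b_u$.

Take $u=t^{1+\eta}$. For a large constant $c$ the functions $f_\pm=(1_S\pm cb_u)*\psi_u$ satisfy
\[
f_-\leq1_S\leq f_+,\qquad\int f_\pm=\Vol S+O(M'u).
\]
Moreover $F_\pm=f_\pm-1_S*\psi_t$ satisfies $|F_\pm|\ll b_t$. Non-zero vectors $\xi\in\Gamma^*$ have length at least $1/t$, so $\widehat f_\pm(\omega^{-1}\xi)=\widehat F_\pm(\omega^{-1}\xi)$ on the support of $\phi$. This vanishes unless $|\xi|\leq1/u$, which leaves $O(t^{-\eta D})$ vectors $\xi$. Poisson summation on $\omega\Gamma$, followed by integration over $\omega$, yields
\begin{equation}\label{poisson}
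\det\Gamma\cdot|R(\Gamma,S)|\ll M'u+\sum_{\substack{\xi\in\Gamma^*\\0<|\xi|\leq1/u}}\int b_t(z)\,|\Phi(\xi\cdot z)|\,dz,
\end{equation}
where $\Phi(y)=\int_{V^1}e^{-2\pi i\Tr(\omega^{-1}y)}\phi(\omega)\,d\omega$.

We have $\log|\Nm(1+x)|=\Tr x-\frac12\Tr(x^2)+O(|x|^3)$, and $\Tr(x^2)$ is non-degenerate on the hyperplane $\Tr x=0$. So the hypersurface $V^1\subset V$ has non-zero Gaussian curvature at $1$, and by homogeneity everywhere. The decay theorem for Fourier transforms of smooth compactly supported measures on such hypersurfaces \cite[Chapter VIII, Theorem 1]{St} gives $|\Phi(y)|\ll|y|^{-(d-1)/2}$.

Next, $b_t(z)\ll(1+|z|)^{-2D}$. Using at each place unitary coordinates which include $\xi_v\cdot z_v/\|\xi_v\|$, we find
\[
\int_{|\xi\cdot z|\leq a}b_t(z)\,dz\ll(a/\langle\xi\rangle)^d\qquad(a>0).
\]
Put $A=\langle\xi\rangle t^{1/d}$. We split the range $|\xi\cdot z|\leq A$ dyadically and use $\int b_t\ll M't$ on the rest. This shows that each integral in (\ref{poisson}) is
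\[
\ll M'tA^{-(d-1)/2}\leq M't^{1+(1-1/d-\eta)(d-1)/2}.
\]
By the definition of $\eta$ we have $(1-1/d-\eta)(d-1)/2=\eta(D+1)$, and the result follows.
\end{proof}

\section{The basic set}\label{sset}
Divide $N_v$ by $c_v$ at the finite places, and multiply it by $\max_{w\mid\infty}c_w^{-1}$ at the infinite ones. This multiplies the height by $C$ and produces a system with constants $1,L,M$. So from now on we assume $C=1$. For $\La=\omega\fa\in\X$ put
\[
\La_\en=\omega\{y\in K^{n+1};\ N_v(y)\leq|\fa|_v\text{ for all }v\nmid\infty\},
\]
where $|\fa|_v=\max_{\alpha\in\fa}|\alpha|_v$. For finite $v$ the set $\{N_v\leq1\}$ is an open submodule of $\OO_v^{n+1}$. Let $j_v$ be the length of the quotient, and put $\fc=\prod\fp_v^{j_v}$ and $I=\Nm\fc$. By localization, for every $\La\in\X$ we have
\begin{equation}\label{index}
(\fc\La)^{n+1}\subseteq\La_\en\subseteq\La^{n+1},\qquad[\La^{n+1}:\La_\en]=I .
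\end{equation}
Let $H^\infty(z)=\prod_{v\mid\infty}N_v(z_v)^{d_v/d}$, and define
\[
\widetilde Z(X)=\sum_\fb Z_\en(\IP^n(K/k),X\,\Nm\fb^{-1/d}).
\]
A star on a sum or a cardinality restricts it to primitive tuples.

\begin{lemma}\label{unfold}
Let $f\geq0$ be a Borel function on $V^{n+1}$. Suppose $\int_{V^1}f(\omega z)\,d\omega=f_0(H^\infty(z))$ whenever no $z_v$ is zero. Then
\[
\int_\X\ \sideset{}{^*}\sum_{z\in\La_\en}f(z)\,d\La=\sum_{P\in\IP^n(K/k)}\sum_\fb f_0\big(H_\en(P)\Nm\fb^{1/d}\big).
\]
\end{lemma}
\begin{proof}
For $0\neq y\in K^{n+1}$ define the fractional ideal $\fa_y$ by $|\fa_y|_v=N_v(y)$ for all finite $v$. The left-hand side is the sum of $\int_{V^1}f(\omega\Nm\fa^{-1/d}y)\,d\omega$ over representatives $\fa$ of the ideal classes and over primitive $y$ modulo units with $\fa_y\subseteq\fa$. These pairs $(\fa,y)$ correspond bijectively to the pairs $(P,\fb)=([y],\fa_y\fa^{-1})$. Finally $H^\infty(\Nm\fa^{-1/d}y)=H_\en(P)\Nm\fb^{1/d}$.
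\end{proof}

Let $F=\{x\in\Sigma;\ 0\leq x_1,\dots,x_q<1\}$, and let $S_F$ be the set of $z\in V^{n+1}$ with
\[
(d_v\log N_v(z_v))_v\in F+(-\infty,0]\,(d_v)_v .
\]
It lies in a ball of radius $O(1)$ about the origin. By \cite[Lemma 7.1]{W} for $q\geq1$, and directly for $q=0$, its boundary is in $\mathrm{Lip}(O(M^d),O(L+1))$. For $f=1_{XS_F}$ we have $f_0=1_{(0,X]}$. Hence
\begin{equation}\label{Zint}
\widetilde Z(X)=\int_\X\#^*(\La_\en\cap XS_F)\,d\La .
\end{equation}
We also need the set $\mathbf B=\{z;\ N_v(z_v)\leq1\text{ for all }v\mid\infty\}$. For $f=1_{X\mathbf B}$ the value of $f_0$ is the volume of a simplex, and we get
\begin{equation}\label{box}
\begin{split}
\int_\X\#^*(\La_\en\cap X\mathbf B)\,d\La&=\frac{d^q}{q!}\int_{(0,X]}\Big(\log\frac XT\Big)^q\,d\widetilde Z(T)\\
&\ll\sum_{j\geq0}(j+1)^q\widetilde Z(2^{-j}X).
\end{split}
\end{equation}

\section{Estimates for the minima}\label{smin}
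The proof of (\ref{box}) remains valid for $n=0$, $k=K$ and $N_v=|\cdot|_v$. Then $\widetilde Z(T)$ counts the ideals of norm at most $T^d$. Comparing with the $d$-fold divisor function we obtain
\[
\meas\{\la_1\leq T\}\ll T^d\log^{d-1}(2+T).
\]
Since $1\leq\la_1\ll\Delta^{1/(2d)}$, it follows that
\begin{equation}\label{first}
\meas\{\la_1\leq T\}\ll\min\{T^d,\Delta^{1/2}\}(\log\Delta)^{d-1}
\end{equation}
and
\begin{equation}\label{moment}
\int_\X\la_1^{-a}\,d\La\ll_a\begin{cases}1&\text{if }a>d,\\(\log\Delta)^d&\text{if }a=d.\end{cases}
\end{equation}
Our error terms will be expressed through
\[
W=\sup_{T>0}T^\gamma\meas\{\la_d>T\},\qquad J(Y)=\int_{\rho\leq Y<\la_d}\nu(\La,Y)^{n+1}\,d\La .
\]
Note that $J(Y)=0$ for $Y<1$. As $\gamma<3/2$, a dyadic decomposition gives
\begin{equation}\label{weak}
\int_\X\min\{1,\la_d/Y\}^{3/2}\,d\La\ll WY^{-\gamma}.
\end{equation}

\begin{lemma}\label{WJE}
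We have $J(Y)\ll EY^\kappa$ and $W\ll\Delta^{(n+1)/2}E$.
\end{lemma}
\begin{proof}
Let $T=2^{-j}Y$ with $j\geq0$. By (\ref{growth}) and (\ref{defE}), the lattices with $T/2<\rho\leq T$ contribute $\ll(Y/T)^{D-n-1}ET^\kappa$ to $J(Y)$. Since $\kappa>D-n-1$, summation over $j$ gives the first claim.

Next we apply (\ref{nulow}), at radius $Y$ if $\rho\leq Y$ and at radius $\rho$ otherwise. This gives
\[
\Delta^{-(n+1)/2}\meas\{\la_d>Y\}\ll Y^{-D}J(Y)+\sum_{j\geq1}E\,(2^jY)^{\kappa-D}\ll EY^{-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{WJdisc}
We have $W\ll\Delta^{1/2+\gamma/(2d)}(\log\Delta)^{d-1}$. Moreover $J(Y)\ll Y^{D/2}$ for $n\geq2$, and $J(Y)\ll Y^d(\log\Delta)^d$ for $n=1$.
\end{lemma}
\begin{proof}
By (\ref{dual}) and (\ref{first}),
\[
\meas\{\la_d>T\}\ll\Delta^{1/2}\min\{1,\Delta^{1/(2d)}/T\}^d(\log\Delta)^{d-1}.
\]
This bounds $W$, since $\gamma\leq d$. For $\la_1\leq Y\leq\la_d$ we claim that
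\begin{equation}\label{clifford}
\nu(\La,Y)\ll(Y/\la_1(\La))^{d/2}+(Y/\la_1(\La^\vee))^{d/2}.
\end{equation}
If at most $d/2$ minima are less than $Y$, then (\ref{mink}) gives the first term. Otherwise fewer than $d/2$ minima are at least $Y$, and (\ref{mink}) gives
\[
\nu(\La,Y)\ll Y^d\Delta^{-1/2}(\la_d/Y)^{d/2}=(Y\la_d\Delta^{-1/d})^{d/2}.
\]
By (\ref{dual}) this has the size of the second term. Now raise (\ref{clifford}) to the power $n+1$ and use (\ref{moment}).
\end{proof}

\section{Application of counting}\label{sappl}
Put $Y=c_0(L+1)X$ and $S=(X/Y)S_F$. We choose the constant $c_0$ so large that $S$ lies in the ball of radius $1/2$ and $\partial S$ is in $\mathrm{Lip}(O(M^d),1)$.

\begin{proposition}\label{count}
There is a number $\widetilde S$, independent of $X$, such that for all $X>0$
\[
|\widetilde Z(X)-\widetilde SX^D|\ll M^d\Delta^{-(n+1)/2}WY^\kappa+J(Y).
\]
\end{proposition}
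\begin{proof}
Write $\VV=Y^D\Delta^{-(n+1)/2}$, so that the first term on the right is $M^d\VV WY^{-\gamma}$. The determinant $\det\La_\en=I\Delta^{(n+1)/2}$ does not depend on $\La$. Let $\widetilde S=\meas(\X)\Vol S_F/\det\La_\en$. By (\ref{Zint}) and the invariance of $d\La$,
\[
\widetilde Z(X)-\widetilde SX^D=\int_\X\Big(\int_{V^1}\#^*(\omega\La_\en\cap YS)\,\phi(\omega)\,d\omega-\frac{Y^D\Vol S}{\det\La_\en}\Big)d\La .
\]
Only tuples $z\in\La_\en\subseteq\La^{n+1}$ with $|z|\leq Y$ are counted, and none of them is primitive if $Y<\rho$. So the lattices with $\la_d>Y$ contribute $\ll J(Y)+\VV WY^{-\gamma}$.

From now on let $\la_d\leq Y$. If $z$ is not primitive then neither is $(z_0,z_1)$. By Lemma \ref{imprim}, dropping the star costs $O(\VV(\la_d/Y)^{3/2})$, which is acceptable by (\ref{weak}). It remains to integrate $|R|$, where $R=R(\La_\en,YS)$.

Put $\ell(\La)=\la_D(\La_\en)$. By (\ref{index}) we have $\ell\leq I\la_d$ and $\ell\leq\la_d(\fc\La)$. Since $\La\mapsto I^{-1/d}\fc\La$ is a translation of $\X$, it follows that
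\begin{equation}\label{tail}
\meas\{\ell>T\}\leq I^{\gamma/d}WT^{-\gamma},
\end{equation}
where $\gamma/d<3/5$. There are two ranges for $\ell$.

\medskip
\noindent(1) $Y<\ell\leq IY$.
The minima of $\La_\en$ are at least those of $\La^{n+1}$. The latter are $\la_1,\dots,\la_d$, each repeated $n+1$ times \cite[Lemma 4.2]{W}. So the terms with $i\leq D-2$ in (\ref{lip}) are $\ll\VV(\la_d/Y)^2$. Evaluating the last term by Minkowski's Second Theorem, we get
\[
|R|\ll M^d\VV\big((\la_d/Y)^2+I^{-1}\ell/Y\big).
\]
The first summand is handled by (\ref{weak}). By (\ref{tail}) and $\gamma\geq1$, the integral of $I^{-1}\ell/Y$ over the present range is $\ll I^{\gamma/d-1}\log(2I)WY^{-\gamma}\ll WY^{-\gamma}$.

\medskip
\noindent(2) $\ell\leq Y$.
Consider the lattices with $T/2<\ell\leq T$, where $T=tY$ and $t=2^{-j}\leq1$. Call $\La$ \emph{bad} if there is a non-zero $\xi\in(\La_\en)^*$ with $|\xi|\leq t^{-\eta}/T$ and $\langle\xi\rangle<t^\eta/T$. If $\La$ is not bad, Proposition \ref{curv} applied to $Y^{-1}\La_\en$ gives $|R|\ll M^d\VV I^{-1}t^{1+\eta}$. If $\La$ is bad, (\ref{lip}) still gives $|R|\ll M^d\VV I^{-1}t$.

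We show that bad lattices are rare. Given $\xi$ as above, choose real numbers $a_v$ with
\[
\|\xi_v\|\leq a_v\leq t^{-\eta}/T,\qquad\prod_va_v^{d_v/d}=t^\eta/T .
\]
Then $\omega=(t^{-\eta}Ta_v)_v$ lies in $V^1$ and has components at most $t^{-2\eta}$, so $|l(\omega)|\ll\log(2/t)$. Also $|\omega^{-1}\xi|\ll t^\eta/T$. This inequality survives if we round $l(\omega)$ to a fixed lattice in $\Sigma$. So we may take $\omega$ from a set of $O(\log^q(2/t))$ elements which does not depend on $\La$. Since $\omega^{-1}\xi$ lies in the dual of $(\omega\La)_\en$, we get $\ell(\omega\La)\gg t^{-\eta}T$. By (\ref{tail}), invariance and $\gamma\geq1$, the bad lattices have measure
\[
\ll t^\eta\log^q(2/t)\,I^{\gamma/d}WT^{-\gamma}.
\]
For the other lattices we use (\ref{tail}) directly. Altogether the range (2) contributes
\[
\ll M^d\VV WY^{-\gamma}\sum_{t=2^{-j}\leq1}t^{1+\eta-\gamma}\log^q(2/t),
\]
and the sum converges because $\gamma<1+\eta$.
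\end{proof}

\section{Proof of Theorems \ref{upper} and \ref{disc} and of Proposition \ref{compare}}
M\"obius inversion gives
\[
Z_\en(\IP^n(K/k),X)=\sum_\fb\mu_K(\fb)\widetilde Z(X\,\Nm\fb^{-1/d}).
\]
We insert Proposition \ref{count} and Lemma \ref{WJE}, and note that $\zeta_K(\kappa/d)\leq\zeta(\kappa/d)^d\ll1$. The result is
\[
Z_\en(\IP^n(K/k),X)=\frac{\widetilde S}{\zeta_K(n+1)}X^D+O(M^dEY^\kappa).
\]
Letting $X\to\infty$ and comparing with (\ref{widmer}) shows that the leading constant is $S_\en$. This proves Theorem \ref{upper}.

Theorem \ref{disc} follows in the same way from Lemma \ref{WJdisc}. For $n\geq2$ we use $\zeta_K((n+1)/2)\ll1$. For $n=1$ the term $J$ occurs only when $\Nm\fb\leq Y^d$, and the sum of $\Nm\fb^{-1}$ over this range is $\ll\log^d(2+Y)$.

We turn to Proposition \ref{compare}. Put $\Psi(\La)=\nu(\La)^{n+1}\rho(\La)^{-\kappa}$. Clearly
\begin{equation}\label{EPsi}
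E\leq\int_\X\Psi\,d\La<\infty .
\end{equation}
If $k=K$ then $\rho=\la_1$ and $\Psi\ll\la_1^{-\kappa}\leq1$, so the claim follows from (\ref{moment}).

Let $k\neq K$. The ratios of the vectors of length less than $\rho$ generate over $k$ a field $K_0\subsetneq K$; we take $K_0=k$ if there are no such ratios. Let $g=[K_0:k]$. At most $mg$ minima are less than $\rho$, so $\nu(\La)\ll(\rho/\la_1)^{mg}$. Let $\theta$ be a shortest vector. The primitive element theorem with bounded coefficients \cite[Lemma 3.3]{W} provides $x,y\in\La$ of length $\ll\rho$ with $k(x/\theta)=K_0$ and $k(y/\theta)=K$. So $\delta_g(K/k)\ll\rho$ by (\ref{height}). Since $mg(n+1)\leq D/2<\kappa$, we obtain
\[
E\ll\sum_{g\in G(K/k)}\delta_g(K/k)^{mg(n+1)-\kappa}\int_\X\la_1^{-mg(n+1)}\,d\La .
\]
Each integral is at most $h_KR_K$. If $n\geq e$ then $mg(n+1)>d$, and it is $O(1)$ by (\ref{moment}).\qed

\section{Proof of Theorem \ref{lower}}
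For a diagonal system, $\La_\en=\La^{n+1}$ and $\mathbf B$ is the box $\{|z_{i,v}|\leq a_{v,i}\}$. The hypothesis gives $\widetilde Z(T)=\zeta_K(n+1)S_\en T^D+O(BT^\kappa)$. By partial integration, the quantity in (\ref{box}) is therefore a constant times $X^D$, plus $O(BX^\kappa)$. We identify the constant by letting $X\to\infty$ and using (\ref{lip}) and Lemma \ref{imprim}. With $\VV=X^D\Delta^{-(n+1)/2}$ the outcome is
\begin{equation}\label{boxerr}
\Big|\int_\X\big(\#^*(\La^{n+1}\cap X\mathbf B)-\VV\Vol\mathbf B\big)\,d\La\Big|\ll BX^\kappa .
\end{equation}
We shall superpose boxes in such a way that the errors of different lattices cannot cancel.

Let $U=\{x\in V;\ |x_v|\leq1/2\text{ for all }v\}$ and $\chi=(\Vol U)^{-2}\,1_U*1_U$. Then $\int\chi=1$, and $\chi(x)\gg1$ for $|x|\leq1/2$. For all $T>0$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{posdef}
\sum_{x\in\La}\chi(x/T)=\frac{1}{T^d(\Vol U)^2}\int_{V/\La}\Big(\sum_{x\in\La}1_{TU}(x+y)\Big)^2dy\geq T^d\Delta^{-1/2}.
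\end{equation}
For $0<\eps<1$ put
\[
f(z)=\chi(z_0)\cdots\chi(z_{n-1})\,\eps^{-d}\chi(z_n/\eps),\qquad\Theta(\La)=\sideset{}{^*}\sum_{z\in\La^{n+1}}f(z/X).
\]
The implied constants below do not depend on $\eps$. The function $\chi$ is a product of continuous decreasing functions of the $|x_v|$ which vanish from $1$ on. Hence $f$ is an integral of indicator functions of boxes $\mathbf B$ against a positive measure of mass $O(\eps^{-d})$. Since $\int f=1$, we deduce from (\ref{boxerr}) that
\begin{equation}\label{Thetaup}
\Big|\int_\X(\Theta-\VV)\,d\La\Big|\ll\eps^{-d}BX^\kappa .
\end{equation}

To bound $\Theta$ from below we keep only the tuples for which $(z_0,z_1)$ is primitive. Since $n\geq2$, the coordinate $z_n$ is then unrestricted. By (\ref{posdef}), Lemma \ref{imprim} and $\Theta\geq0$, every $\La$ satisfies
\begin{equation}\label{Thetaall}
\Theta(\La)-\VV\geq-O\big(\VV\min\{1,\la_d/X\}^{3/2}\big).
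\end{equation}
By (\ref{weak}) and Lemma \ref{WJE}, the integral of this $O$-term is $O(EX^\kappa)$.

Now choose $T$ with $\int_{\rho\leq T}\nu(\La)^{n+1}d\La\geq\frac34ET^\kappa$, and let $\mathcal Y=\{T/2<\rho\leq T\}$. Since $2^{-\kappa}<1/4$, we have $\int_{\mathcal Y}\nu(\La)^{n+1}d\La\geq\frac12ET^\kappa$. Take $X=2c_1T$. For $\La\in\mathcal Y$, Lemma \ref{prim} and (\ref{growth}) give
\[
\Theta(\La)\gg\nu(\La)^n\,\eps^{-d}\,\nu(\La,\eps\rho)\gg\eps^{-1}\nu(\La)^{n+1},
\]
whereas $\VV\ll\nu(\La)^{n+1}$ by (\ref{nulow}). We use these bounds on $\mathcal Y$ and (\ref{Thetaall}) elsewhere. This yields
\[
\int_\X(\Theta-\VV)\,d\La\geq(c'\eps^{-1}-c'')EX^\kappa
\]
with positive $c',c''$ depending only on $n,d,\kappa$. Fix $\eps$ so that the bracket is at least $1$. Then (\ref{Thetaup}) gives $B\gg E$.\qed

\begin{remark}\label{line}
Let $n=1$, and suppose that the inequality in Theorem \ref{lower} holds for the Weil height. By Lemma \ref{prim} and (\ref{boxerr}),
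\[
\int_{\rho\leq T}\nu(\La)^2\,d\La\ll h_KR_K\Delta^{-1}T^{2d}+BT^\kappa .
\]
By (\ref{clifford}) and (\ref{moment}) the same integral is $\ll T^d(\log\Delta)^d$. We use the first bound for $T\leq\Delta^{1/(2d)}$, estimating $h_KR_K$ by (\ref{first}), and the second bound otherwise. This gives the partial converse
\[
E\ll B+\Delta^{1/2-\kappa/(2d)}(\log\Delta)^d .
\]
\end{remark}

\section{Proof of Theorem \ref{gen}}\label{sgen}
Write $\beta=\beta_\kappa(K/k)$. Since $\la_d\gg\Delta^{1/(2d)}$ on all of $\X$, Lemma \ref{WJE} gives $E\gg h_KR_K\Delta^{-\kappa/(2d)}$. So $h_KR_K\ll ET^\kappa$ for $T\geq\Delta^{1/(2d)}$. For smaller $T$ we embed $\IP^1$ in $\IP^n$ as a coordinate line and use Theorem \ref{upper}:
\[
Z_H(\IP^1(K/k),T)\ll h_KR_K\big(T\Delta^{-1/(2d)}\big)^D+ET^\kappa\ll ET^\kappa .
\]
Hence $\beta\ll E$.

Now assume that $\zeta_K(s)\neq0$ for $\Re s>\vartheta$, and let constants depend on $\vartheta$ too. By \cite[Theorem 1.1]{FSW}, the number of prime ideals of norm at most $x>2$ is $\mathrm{Li}(x)+O(x^\vartheta\log(\Delta x))$. Only $O(x^{1/2})$ of them have degree greater than one. So at least $x^{9/10}$ of them have degree one, once $x$ exceeds a constant times $(\log\Delta)^{2/(1-\vartheta)}$.

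We show that the lattices with large $\rho/\la_1$ carry at most half of $\mathcal I=\int_\X\Psi\,d\La$. Let $c_2\leq1$ be a small positive constant, let $c_3$ be large in terms of $c_2$, and put
\[
Q_0=c_3(\log\Delta)^{\max\{5,\,2/(1-\vartheta)\}}.
\]
For $Q\geq Q_0$ let $\X_Q=\{Q\leq\rho/\la_1<2Q\}$. Call a pair $(\La,\fp)$ \emph{good} if $\La\in\X_Q$, the prime $\fp$ has degree one and norm $p\leq c_2Q$, and some shortest vector $\theta$ of $\La$ is not in $\fp\La$. By (\ref{fewp}), each $\La\in\X_Q$ belongs to $\gg Q^{9/10}$ good pairs. For a good pair put
\[
\La'=p^{-1/d}\fp\La\in\X,\qquad T=2p^{-1/d}\rho(\La).
\]
Note that $\La=\fp\La+\Z\theta$, that $|p\theta|\leq c_2\rho(\La)$, and that $T\leq2\la_d(\La')$.

\begin{lemma}
For every good pair we have $\Psi(\La)\ll Q^{3/5}\Psi(\La')$.
\end{lemma}
\begin{proof}
For $x\in\La$ with $|x|\leq\rho(\La)$ there is an integer $0\leq a<p$ with $x+a\theta\in\fp\La$. The resulting vectors have length at most $2\rho(\La)$, and each arises from at most $p$ vectors $x$. Together with $p\theta\in\fp\La$ they span a $\Q$-space which contains all these $x$. Hence $\rho(\La')\leq T$ and $\nu(\La',T)\geq\nu(\La)/p$. By (\ref{growth}) and $\kappa>D-n-1$,
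\[
\Psi(\La')\gg\nu(\La',T)^{n+1}T^{-\kappa}\gg p^{\kappa/d-n-1}\Psi(\La)=p^{-\gamma/d}\Psi(\La).\qedhere
\]
\end{proof}

\begin{lemma}
Each $\La'\in\X$ comes from $O(\log\Delta)$ good pairs.
\end{lemma}
\begin{proof}
Fix a shortest vector $\xi$ of $(\La')^*$. Suppose $\La'$ comes from $(\La,\fp)$, and put $\theta'=p^{-1/d}\theta$. By (\ref{dual}) we have $|\xi|\ll1/T$, while $p\theta'\in\La'$ has length at most $c_2T$. So the integer $\Tr(p\theta'\xi)$ vanishes if $c_2$ is small enough. Then $\xi$ pairs integrally with $\La'+\Z\theta'=\fp^{-1}\La'$, which means that $\xi\in\fp(\La')^*$. By (\ref{fewp}), applied to $(\La')^\vee$, this leaves $O(\log\Delta)$ primes $\fp$. Finally $\fp$ and $\La'$ determine $\La$.
\end{proof}

For fixed $\fp$ the map $\La\mapsto\La'$ is a translation of $\X$. Integrating $\Psi(\La)$ over the good pairs and using the two lemmas, we find
\[
Q^{9/10}\int_{\X_Q}\Psi\,d\La\ll Q^{3/5}(\log\Delta)\,\mathcal I\ll Q^{4/5}\mathcal I .
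\]
We sum over $Q=2^jQ_0$ with $j\geq0$. If $c_3$ is large enough, the lattices with $\rho/\la_1\geq Q_0$ contribute at most $\mathcal I/2$ to $\mathcal I$. The others have $\nu(\La)\ll Q_0^d$. Since $1\leq\rho\ll\Delta^{1/d}$, we conclude from (\ref{EPsi}) that
\begin{equation}\label{last}
E\leq\mathcal I\ll Q_0^D\int_\X\rho^{-\kappa}\,d\La\ll Q_0^D(\log\Delta)\sup_{T>0}T^{-\kappa}\meas\{\rho\leq T\}.
\end{equation}

By Lemma \ref{prim}, and by (\ref{box}) for the Weil height on $\IP^1$,
\[
\meas\{\rho\leq T\}\ll\sum_{j\geq0}\sum_\fb(j+1)^qZ_H\big(\IP^1(K/k),c_12^{-j}T\,\Nm\fb^{-1/d}\big).
\]
The left-hand side is also at most $h_KR_K$. So each counting function on the right may be replaced by its minimum with $h_KR_K$. As $\kappa>d$, this gives $\meas\{\rho\leq T\}\ll\beta T^\kappa$. With (\ref{last}) the first upper bound follows.

For the second, note that $\{\rho\leq T\}$ is empty for $T<\delta(K/k)/c_1$ by Lemma \ref{prim}. By (\ref{first}) its measure is always $\ll\min\{h_KR_K,T^d\}(\log\Delta)^{d-1}$. Inserting this in (\ref{last}) finishes the proof.\qed

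\end{document}
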